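# Covariance evolution for irregular LDPC codes by the product rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nozaki, Kasai and Sakaniwa solved the covariance evolution equations for peeling decoding of irregular LDPC ensembles on the erasure channel. We give a short proof of their full theorem. Written as a quadratic form, the solution is a signed sum of squares. The differential operator of the problem annihilates all but four of its terms, and the product rule handles those four. The proof uses no integration and no induction.

## 1. Previous results and what is new

Luby et al. [1] computed the mean degree profile of the residual graph during peeling decoding. Amraoui, Montanari, Richardson and Urbanke [2, 3] derived a linear system of differential equations, called *covariance evolution*, for its limiting covariances. The variance of the number of degree-one checks determines the finite-length scaling parameter. A formula for that parameter was obtained by another route in [4], but that route applies only at the threshold and, as noted in [6], uses an unproved assumption.

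Nozaki, Kasai and Sakaniwa solved covariance evolution for regular ensembles [5] and then for all irregular ensembles [6]. Theirs is the only proof of the general result that I know. It treats the variable–variable, variable–check and check–check blocks in turn. It needs nine auxiliary identities, each obtained by integrating a differential equation, and four downward inductions on check degrees.

Theorem 1 below is their theorem, with no added hypothesis. The new contributions are:

- a sum-of-squares formula for the whole covariance matrix (Theorem 2);
- a proof that treats all three blocks at once and uses only the product rule, elementary binomial identities and uniqueness for linear differential equations;
- as a by-product, the solution for an arbitrary initial covariance (Corollary 3).

It is standard to study a covariance equation through solutions of the linearized mean equation; see, for example, [7, §2]. Here those solutions are explicit. I was led to the formula by the independent half-edge lifetimes of Janson and Luczak [8], but the proof does not use their results.

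## 2. The system and the theorem

Let $\lambda(y)=\sum_{k\in\mathcal L}\lambda_ky^{k-1}$ and $\rho(y)=\sum_{s=1}^d\rho_sy^{s-1}$ be the edge degree distributions, where $d\ge2$ is the maximum check degree. Let $\epsilon\in(0,1]$ be the erasure probability. Throughout, $y\in(0,1]$, a prime denotes $d/dy$, and $I_{\{\cdot\}}$ is an indicator. The indices $k,m$ range over $\mathcal L$, and sums over $i,j,s$ run from $1$ to $d$. Put

$$
x=\epsilon\lambda(y),\qquad e=xy,\qquad h=\frac{x'}x,\qquad a=1+yh,\qquad \tau=\epsilon\sum_k\frac{\lambda_k}k(1-y^k).
$$

Thus $dy/d\tau=-1/(\epsilon\lambda(y))$, and $\tau$ is the number of decoding steps divided by the number of edges in the original graph.

Let $\beta_{sj}=\binom{s-1}{j-1}x^j(1-x)^{s-j}$ for $1\le j\le s$, and let $\beta_{sj}=0$ for $j>s$. The normalized mean numbers of residual edges at variable nodes of degree $k$ and at check nodes of degree $j$ are [1]

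$$
l_k=\epsilon\lambda_ky^k,\qquad r_j=\sum_s\rho_s\beta_{sj}+I_{\{j=1\}}(e-x).
$$

In particular $r_{d+1}=0$. Also put

$$
G_j=\frac{j(r_{j+1}-r_j)}x,\qquad V_{ij}=\sum_ss\rho_s\beta_{si}\beta_{sj}.
$$

Let $X,Y,Z$ range over the labels $l_k$ ($k\in\mathcal L$) and $r_j$ ($1\le j<d$). Let $\delta^{X,Y}$ be the covariance of the corresponding edge counts, divided by the number of edges, in the limit of large block length. Covariance evolution [2, 3], as stated in [6, §II], is the system

$$
y\,(\delta^{X,Y})'+\sum_Z\bigl(A_{X,Z}\,\delta^{Y,Z}+A_{Y,Z}\,\delta^{X,Z}\bigr)=-e\,f^{X,Y}. \tag{1}
$$

Here $A_{X,Z}$ is $e\,\partial\hat f^{(X)}/\partial\bar Z$ in the notation of [6]. For $i,j<d$, the coefficients are

$$
\begin{aligned}
A_{l_m,l_k}&=ml_m/e-I_{\{m=k\}}k,\qquad A_{l_k,r_i}=0,\\
A_{r_j,l_k}&=-(2a-k-1)G_j/y+I_{\{j=d-1\}}\,j(a-1),\\
A_{r_j,r_i}&=j(a-1)\bigl(I_{\{i=j+1\}}-I_{\{i=j\}}-I_{\{j=d-1\}}\bigr),
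\end{aligned}\tag{2}
$$

$$
\begin{aligned}
f^{l_k,l_m}&=km\frac{l_k}e\Bigl(I_{\{k=m\}}-\frac{l_m}e\Bigr),\qquad
f^{l_k,r_j}=(a-k)\frac{kl_k}e\frac{G_j}y,\\
f^{r_i,r_j}&=h'G_iG_j+ij\frac hx\bigl(I_{\{i=j\}}(r_{j+1}+r_j)-I_{\{i=j+1\}}r_i-I_{\{j=i+1\}}r_j\bigr).
\end{aligned}\tag{3}
$$

The initial conditions, with everything evaluated at $y=1$, are

$$
\begin{aligned}
\delta^{l_k,l_m}&=I_{\{k=m\}}k\lambda_k\epsilon(1-\epsilon),\qquad
\delta^{l_k,r_j}=-k\lambda_k\epsilon(1-\epsilon)G_j,\\
\delta^{r_i,r_j}&=I_{\{i=j\}}ir_i-V_{ij}+\lambda'(1)\epsilon(1-\epsilon)G_iG_j.
\end{aligned}\tag{4}
$$

Both $f$ and $\delta$ are symmetric. Exactly as in [6], we take (1)–(4) as the known description of the limiting covariances, and the task is to solve this system. It is linear with continuous coefficients on $(0,1]$, so it has a unique solution on every subinterval containing $1$.

**Theorem 1** (Nozaki–Kasai–Sakaniwa). *Put*

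$$
F=\sum_k\frac{\lambda_k}k\bigl(\epsilon^2(y^k-1)^2+\epsilon(y^k-1)\bigr),\qquad
S=\epsilon^2\sum_kk\lambda_ky^{2k-2},\qquad P_j=hG_j-I_{\{j=1\}}.
$$

*For $k,m\in\mathcal L$ and $1\le i,j<d$,*

$$
\delta^{l_k,l_m}=-\frac{km\,l_kl_m}{e^2}F+\frac{\epsilon l_kl_m}e\bigl(k(y^m-1)+m(y^k-1)\bigr)+I_{\{k=m\}}kl_k(1-\epsilon y^k),\tag{5}
$$

$$
\delta^{l_k,r_j}=\Bigl(F\frac{kl_k}e-\epsilon l_k(y^k-1)\Bigr)P_j-\frac{kl_k}eG_j\Bigl(\frac{F'+x}2-\epsilon xy^k\Bigr),\tag{6}
$$

$$
\begin{aligned}
\delta^{r_i,r_j}={}&-FP_iP_j+G_iG_j(F'h-S+x^2)-V_{ij}+I_{\{i=j\}}ir_i\\
&+\bigl(I_{\{j=1\}}G_i+I_{\{i=1\}}G_j\bigr)\Bigl(x(e-x)-\frac{F'-x}2\Bigr)+I_{\{i=j=1\}}(e-x)^2.
\end{aligned}\tag{7}
$$

We need two groups of elementary identities. The binomial theorem gives $\sum_j\beta_{sj}=x$, and the definitions then give

$$
\sum_kl_k=\sum_jr_j=e,\qquad yl_k'=kl_k,\qquad ye'=\sum_kkl_k=ae,\qquad y\tau'=-e.\tag{8}
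$$

Write $\Delta_{sj}=j(\beta_{sj}-\beta_{s,j+1})$. From $j\binom{s-1}j=(s-j)\binom{s-1}{j-1}$ we get

$$
y\beta_{sj}'=(a-1)\Delta_{sj},\qquad (1-x)\Delta_{sj}=(j-sx)\beta_{sj}.\tag{9}
$$

## 3. The solution as a signed sum of squares

Attach an indeterminate $\zeta_X$ to each label. Write $u_k=\zeta_{l_k}$ and $v_j=\zeta_{r_j}$, and set $v_0=v_d=0$. For $1\le j\le d$ let

$$
w_j=(j-1)v_{j-1}-jv_j.
$$

Shifting an index shows that, for any sequence with $t_{d+1}=0$,

$$
\sum_jt_jw_j=\sum_jj(t_{j+1}-t_j)v_j.\tag{10}
$$

This identity does not require $v_d=0$. Define the linear forms

$$
\gamma=\frac1e\sum_jr_jw_j=\frac1y\sum_jG_jv_j,\qquad b_s=\sum_j\beta_{sj}v_j,\qquad c=e\gamma+(e-x)v_1,
$$

$$
\theta_k=u_k-\gamma,\qquad q=\frac1e\sum_kkl_k\theta_k,\qquad p=q+\gamma+v_1,\qquad \mu_k=p+y^k(k\theta_k-p).
$$

**Theorem 2.** *The solution of (1)–(4) satisfies $\sum_{X,Y}\delta^{X,Y}\zeta_X\zeta_Y=Q$, where*

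$$
\boxed{\;
\begin{aligned}
Q&=\sum_kkl_k\theta_k^2+\tau p^2-\epsilon^2\sum_k\frac{\lambda_k}k\mu_k^2+H,\\
H&=\sum_jjr_jv_j^2-e\gamma^2+c^2-\sum_ss\rho_sb_s^2.
\end{aligned}\;}\tag{11}
$$

**Proof.** By uniqueness, it suffices to show that the symmetric matrix of $Q$ satisfies (4) and (1).

Since $\lambda'(1)=\sum_kk\lambda_k-1$, the quadratic form of the matrix (4) is

$$
\epsilon(1-\epsilon)\Bigl(\sum_kk\lambda_k\theta_k^2-\gamma^2\Bigr)+\sum_jjr_jv_j^2-\sum_ss\rho_sb_s^2.
$$

This equals $Q$ at $y=1$, where $\tau=0$, $e=x=\epsilon$, $\mu_k=k\theta_k$ and $c=\epsilon\gamma$. It remains to check (1).

### Step 1. Restate the equation

The operator

$$
D=y\frac\partial{\partial y}+\sum_{X,Z}A_{X,Z}\,\zeta_X\frac\partial{\partial\zeta_Z}
$$

obeys the product rule. Equation (1) for the matrix of $Q$ says exactly that

$$
DQ=-N,\qquad\text{where } N=e\sum_{X,Y}f^{X,Y}\zeta_X\zeta_Y.
$$

Let $L=\frac1e\sum_kkl_ku_k=q+a\gamma$. Since $w_d=(d-1)v_{d-1}$, the coefficients (2) give

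$$
\begin{aligned}
Du_k&=L-ku_k-(2a-k-1)\gamma+(a-1)w_d=q-k\theta_k+(a-1)(w_d-\gamma),\\
Dv_j&=(a-1)(w_j-w_d)\qquad(1\le j\le d).
\end{aligned}\tag{12}
$$

Similarly, (3) gives

$$
N=\sum_kk^2l_ku_k^2-eL^2+2\gamma\sum_k(a-k)kl_ku_k+ey^2h'\gamma^2+(a-1)\sum_jr_jw_j^2.
$$

By (8), $\sum_kk^2l_k=y(ae)'=e(a^2+a-1+y^2h')$. Use this to eliminate $h'$, and complete the squares:

$$
N=\Bigl(\sum_kk^2l_k\theta_k^2-eq^2\Bigr)+(a-1)\Bigl(\sum_jr_jw_j^2-e\gamma^2\Bigr).\tag{13}
$$

### Step 2. Shift the check variables

For the moment, regard $w_j,\gamma,b_s,c,H$ as functions of $d$ free arguments $v_1,\dots,v_d$, given by the same formulas. We claim that $H$ is unchanged when the same number $t$ is added to every argument.

This shift changes $w_j,\gamma,b_s,c$ by $-t,-t,xt,-xt$, respectively. Hence

$$
\frac12\frac{dH}{dt}\Big|_{t=0}=\sum_jjr_jv_j+e\gamma-xc-x\sum_ss\rho_sb_s
=\sum_{s,j}\rho_s(j-sx)\beta_{sj}v_j+(1-x)c.
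$$

Since $w_1=-v_1$, identity (10) gives $c=\sum_{s,j}\rho_s\beta_{sj}w_j=-\sum_{s,j}\rho_s\Delta_{sj}v_j$. By (9), the derivative therefore vanishes at every point, which proves the claim.

The second bracket of (13) equals $\sum_jr_j(w_j-\gamma)^2$, so it too is unchanged by the shift.

Now return to $v_d=0$ and take $t=-v_1$. A hat will denote evaluation at the shifted arguments $\hat v_j=v_j-v_1$, $1\le j\le d$. Then

$$
H=\hat H,\qquad \hat v_1=0,\qquad \hat w_j=w_j-w_1,\qquad \hat\gamma=\gamma+v_1=p-q,\qquad \hat c=e\hat\gamma.
$$

### Step 3. Find the forms annihilated by $D$

We show that

$$
D\hat b_s=D\hat c=Dp=D\mu_k=0.\tag{14}
$$

By (12), $D\hat v_j=(a-1)\hat w_j$. So (9) and (10) give

$$
D\hat b_s=(a-1)\sum_j\bigl(\Delta_{sj}\hat v_j+\beta_{sj}\hat w_j\bigr)=0.
$$

On linear forms in the independent variables $\hat v_2,\dots,\hat v_d$, we have $D=y\,\partial/\partial y+(a-1)T$, where $T$ is the linear map $\hat v_j\mapsto\hat w_j$. The map $T$ does not depend on $y$, so it commutes with $D$. Since $\hat c=T\sum_s\rho_s\hat b_s$, we get $D\hat c=0$.

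Because $\hat c=e\hat\gamma$ and $De=ae$, it follows that $D\hat\gamma=-a\hat\gamma$. Applying (12) to $\theta_k=u_k+v_1-\hat\gamma$ now gives

$$
D\theta_k=q-k\theta_k-(a-1)\hat\gamma+a\hat\gamma=p-k\theta_k.
$$

Next, $ep=\sum_kkl_k\theta_k+\hat c$, so

$$
D(ep)=\sum_kkl_k\bigl(k\theta_k+p-k\theta_k\bigr)=aep=(De)p.
$$

Thus $Dp=0$. Finally, $D(k\theta_k-p)=-k(k\theta_k-p)$ and $Dy^k=ky^k$, so $D\mu_k=0$.

### Step 4. Apply the product rule

Replace $H$ by $\hat H$ in (11). By (14), the terms in $\mu_k^2$, $\hat c^2$ and $\hat b_s^2$ contribute nothing to $DQ$. The other four terms give

$$
\begin{aligned}
D\sum_kkl_k\theta_k^2&=2epq-\sum_kk^2l_k\theta_k^2,\\
D(\tau p^2)&=-ep^2,\\
D(-e\hat\gamma^2)&=ae\hat\gamma^2,\\
D\sum_jjr_j\hat v_j^2&=(a-1)\sum_jr_j\bigl(j^2\hat v_j^2-(j-1)^2\hat v_{j-1}^2+2j\hat v_j\hat w_j\bigr)=-(a-1)\sum_jr_j\hat w_j^2.
\end{aligned}
$$

The last line uses $\hat v_1=0$ and the identity $yr_j'=(a-1)j(r_j-r_{j+1})$ for $j\ge2$, which follows from (9).

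Add the four lines and use $2pq-p^2=q^2-\hat\gamma^2$:

$$
DQ=-\Bigl(\sum_kk^2l_k\theta_k^2-eq^2\Bigr)-(a-1)\Bigl(\sum_jr_j\hat w_j^2-e\hat\gamma^2\Bigr).
$$

By (13) and Step 2, this is $-N$. $\blacksquare$

## 4. Proof of Theorem 1

It remains to read off the coefficients of $Q$. Let $g=y\gamma=\sum_jG_jv_j$. Then

$$
p=L-hg+v_1=\sum_k\frac{kl_k}eu_k-\sum_jP_jv_j,\qquad c=xg+(e-x)v_1,
$$

and the definition of $F$ gives

$$
F=\epsilon^2\sum_k\frac{\lambda_k}k(1-y^k)^2-\tau,\qquad F'-x=\frac{2\epsilon}y\sum_kl_k(y^k-1).
$$

Expanding the square of $\mu_k=ky^k\theta_k+(1-y^k)p$ in (11) yields

$$
Q-H=-Fp^2+2\epsilon p\sum_kl_k(y^k-1)\theta_k+\sum_kkl_k(1-\epsilon y^k)\theta_k^2.
$$

Substitute $\theta_k=u_k-g/y$. The result is the same expression with $u_k$ in place of $\theta_k$, plus

$$
-(F'-x)gp-2xgL+2\epsilon g\sum_kkl_ky^{k-1}u_k+\Bigl(\frac{ae}{y^2}-S\Bigr)g^2.
$$

Insert $p=L-hg+v_1$ in the first of these terms, add $H$, and use $(a-1)e/y^2=xh$. We obtain

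$$
\begin{aligned}
Q={}&-Fp^2+2\epsilon p\sum_kl_k(y^k-1)u_k+\sum_kkl_k(1-\epsilon y^k)u_k^2\\
&-2g\sum_k\frac{kl_k}e\Bigl(\frac{F'+x}2-\epsilon xy^k\Bigr)u_k\\
&+(F'h-S)g^2-(F'-x)gv_1+\bigl(xg+(e-x)v_1\bigr)^2+\sum_jjr_jv_j^2-\sum_{i,j}V_{ij}v_iv_j.
\end{aligned}
$$

The $(u_k,u_m)$, $(u_k,v_j)$ and $(v_i,v_j)$ entries of the symmetric matrix of this form are (5), (6) and (7), respectively. $\blacksquare$

## 5. Other initial conditions

**Corollary 3.** *The symmetric solutions of (1), with coefficients (2)–(3) and arbitrary initial data, are exactly the matrices of the forms*

$$
Q+\Psi\bigl((\mu_k)_{k\in\mathcal L},\,\hat b_2,\dots,\hat b_d\bigr),
$$

*where $\Psi$ is a quadratic form with constant coefficients.*

**Proof.** Each such form solves the equation, by (14) and the product rule. At $y=1$, the forms $\hat b_2,\dots,\hat b_d$ are triangular in $\hat v_2,\dots,\hat v_d$, with nonzero diagonal entries $\epsilon^2,\dots,\epsilon^d$. Together with the forms $\mu_k=k(u_k-\gamma)$, they are therefore a basis of all linear forms. So exactly one $\Psi$ matches any given initial matrix, and uniqueness finishes the proof. $\blacksquare$
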